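\documentclass[a4paper, 10pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dF}{d_{\text{Fr\'echet}}}

\title{A short proof that the Fr\'echet distance of surfaces is computable in the bit-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Neumann's theorem (2017) that the Fr\'echet distance of continuous surfaces in a computable metric space is computable in the bit-model. A redrawing argument of Schaefer and \v{S}tefankovi\v{c} reduces the problem to a finite search through planar graphs.
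\end{abstract}

\section{Introduction}

Fr\'echet defined his distance first for curves \cite{FrechetCurve} and later for surfaces \cite{FrechetSurface}. Write $D=[0,1]^2$, and let $\Aut'(D)$ be the group of its orientation-preserving homeomorphisms, which we call automorphisms. For continuous maps $A,B\colon D\to X$ into a metric space, the distance is
\begin{equation}\tag{*}\label{eq:frechet}
\dF(A,B)=\inf_{\varphi,\psi\in\Aut'(D)}\ \max_{x\in D}\ d\bigl(A(\varphi(x)),B(\psi(x))\bigr).
\end{equation}

For polygonal curves there is a polynomial-time algorithm, due to Alt and Godau \cite{AltGodau}. For triangulated surfaces the problem is NP-hard by a result of Godau \cite{Godau}, and Alt and Buchin \cite{AltBuchin} showed how to approximate the distance from above, though without an error bound. Nayyeri and Xu gave approximation algorithms for piecewise-linear surfaces of genus zero \cite{NX1}. They then proved that the distance between piecewise-linear surfaces can be compared exactly with a given threshold \cite{NX2}. In the bit-model, Park, Park, Park, Seon and Ziegler \cite{PPPSZ} treated continuous curves and asked about continuous surfaces. Neumann \cite{Neumann} gave the answer:

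\begin{Theorem}\label{thm:main}
For every computable metric space $X$, the Fr\'echet distance of two continuous surfaces $A,B\colon D\to X$ can be computed from $A$ and $B$ in the bit-model.
\end{Theorem}

Neumann computes upper and lower bounds separately. His proof approximates automorphisms by Lipschitz ones, applies an effective Arzel\`a--Ascoli theorem, computes the Brouwer degree, and uses the degree to characterise the closure of $\Aut'(D)$.

The proof given here needs none of these steps. We cut $D$ into small squares and record of an automorphism only which squares it brings into contact. This record can be read off from the abstract graph formed by two superimposed grids. Section~\ref{sec:drawings} shows that every drawing of a grid comes from an automorphism, and that the number of crossings between two grids can be bounded. Section~\ref{sec:finite} deduces that finitely many graphs suffice, and that a planarity test recognises them. Section~\ref{sec:main} takes the minimum over these graphs.

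The main ingredients have earlier sources. The parity argument in Lemma~\ref{lem:redraw} is that of Schaefer and \v{S}tefankovi\v{c} \cite{SS} for string graphs; see also the exposition by Matou\v{s}ek \cite{Matousek} and the independent bound of Pach and T\'oth \cite{PT}. We prove the version we need in full. Guessing the crossings and then testing planarity is standard in that subject. The closest work on the Fr\'echet distance is that of Nayyeri and Xu \cite{NX1,NX2}. To our knowledge, the plan of fixing the images and preimages of mesh vertices, bounding the crossings between two meshes, and enumerating is theirs. Contacts between cells also underlie the discrete traversals of surfaces in \cite{ELM}. Our contribution is a reduction in which the abstract graph alone determines the approximation. It applies directly to continuous surfaces in any metric space, and it dispenses with the normal coordinates of \cite{NX1} and the existential theory of the reals used in \cite{NX2}.

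Neumann obtains no complexity bound for his algorithm. The search below has an explicit, if very large, bound in terms of the moduli of continuity of $A$ and $B$.

\section{Preliminaries}

We use two standard facts from computable analysis \cite{Weihrauch,Pauly}. Given names of $A,B\in C(D,X)$, one can compute $d(A(x),B(y))$ at rational points $x,y$ to any precision, and one can compute moduli of uniform continuity for $A$ and $B$.

From topology we use that $D$ does not retract onto $\partial D$, and the Jordan--Schoenflies theorem \cite[Chapter~2]{MT}. The latter says that an embedding of the boundary of a rectangle in $\R^2$ extends to a homeomorphism of the rectangle onto the closed region bounded by the image. It has two familiar consequences:
\begin{itemize}
\item[(J1)] Two closed topological discs in $\R^2$ with disjoint boundaries are disjoint or nested.
\item[(J2)] If two disjoint arcs have their ends on the boundary of a closed disc and otherwise lie outside it, then the two pairs of ends do not alternate around the disc.
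\end{itemize}
Finally, planarity of finite graphs is decidable \cite{HT}.

A \emph{grid} is a union of finitely many horizontal and vertical segments running all the way across $D$, including the four sides of $D$. We call these segments its \emph{lines}. A grid is a plane graph, whose edges and rectangular \emph{cells} we regard as closed sets. A line or edge is \emph{inner} if it is not contained in $\partial D$. A \emph{drawing} of a grid $G$ is a continuous injection $g\colon G\to D$ which restricts to an orientation-preserving homeomorphism of $\partial D$.

\section{Drawings of grids}\label{sec:drawings}

\begin{Lemma}\label{lem:extend}
Every drawing $g$ of a grid $G$ extends to an automorphism of $D$.
\end{Lemma}
\begin{proof}
For each cell $C$, let $U_C\subseteq D\setminus\partial D$ be the open region bounded by $g(\partial C)$. Extend $g|_{\partial C}$ to a homeomorphism $C\to\overline{U_C}$. Together these maps give a continuous extension $D\to D$ of $g$.

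Every point of $G\setminus\partial C$ can be joined to $\partial D$ along a line of $G$ without touching $C$. Hence $g(G)$ misses $U_C$, so $U_C$ is a component of $\R^2\setminus g(G)$. Different cells give different components, because the boundaries differ. The extension is therefore injective. It is surjective, since omitting an interior point would yield a retraction of $D$ onto $\partial D$. So it is a homeomorphism, and it preserves orientation because it does so on $\partial D$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}[after Schaefer and \v{S}tefankovi\v{c}]\label{lem:redraw}
Let $G$ and $H$ be grids, where $G$ has at most $m$ vertices and edges altogether. For every drawing $g$ of $G$ there is a drawing $g'$ of $G$ such that:
\begin{enumerate}
\item[(a)] $g'$ agrees with $g$ on $\partial D$ and on the vertices of $G$.
\item[(b)] For all edges $f$ of $G$ and $e$ of $H$, if $g'(f)$ meets $e$ then so does $g(f)$.
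\item[(c)] Each inner edge of $H$ has fewer than $2^m$ points of $g'(G)$ in its relative interior.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a drawing \emph{admissible} if it satisfies (a) and (b), and draws every inner edge as a polygonal arc which meets $H$ in finitely many points, none of them a bend.

Admissible drawings exist by the usual polygonal approximation. Take small disjoint discs centred at the images of the vertices. From each inner edge $g(f)$ cut off two end pieces lying within the discs, and replace the remaining disjoint compact arcs by nearby disjoint polygonal arcs. Trim these so that they meet the discs only in their ends, and join the ends to the centres along radii. Then shift all bends, including these junctions, slightly off $H$. Each new edge lies in an arbitrarily small neighbourhood of the old one, which gives (b).

Choose an admissible $g'$ with the fewest points in $(g'(G)\cap H)\setminus\partial D$, and suppose that (c) fails for an edge $e$. List the points of $g'(G)$ in the relative interior of $e$ in their order along $e$. Label each by the vertex or open edge of $G$ whose image contains it. The list has more than $2^m$ initial parts, counting the empty one, so two of them contain each label with the same parity. Their difference is a non-empty run of consecutive points in which \emph{every label occurs an even number of times}. A vertex can occur only once, so the run consists of transversal crossings, say $2k$ of them.

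Let $I$ be a closed segment in the relative interior of $e$ which contains the run in its interior and no other point of $g'(G)$. Let $W$ be a filled ellipse with major axis $I$. We take $W$ so thin that $W\cap H=I$ and $W\cap g'(G)$ consists of $2k$ disjoint segments crossing $I$, the \emph{strands}. The strands meet the two halves of $\partial W$ in the same order along $I$. Hence \emph{exchanging the two ends of every strand reverses the cyclic order of the ends on $\partial W$}.

Follow an edge $g'(f)$ from one end to the other. It traverses an even number of strands $[a_1,b_1],\dots,[a_{2r},b_{2r}]$, in this order, entering $W$ at $a_i$ and leaving at $b_i$. For odd $i$, consider the part of $g'(f)$ from $b_i$ to $a_{i+1}$. These arcs, taken over all $f$ and all odd $i$, are disjoint and run outside $W$. By (J2), no two of the pairs $\{b_i,a_{i+1}\}$ alternate on $\partial W$. Exchanging ends, no two of the pairs $\{a_i,b_{i+1}\}$ alternate either. So the chords $[a_i,b_{i+1}]$ of $W$ are pairwise disjoint.

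For every $f$ and every odd $i$, replace the part of $g'(f)$ from $a_i$ to $b_{i+1}$ by the chord $[a_i,b_{i+1}]$. This removes all the strands, so the result is again a drawing. Its new bends lie off $H$. Each chord meets $H$ at most once, and only in the relative interior of $e$, which the edge in question met before. Thus the new drawing is admissible. But $2k$ strands have been traded for $k$ chords, which contradicts the choice of $g'$.
\end{proof}

\section{Reduction to a finite search problem}\label{sec:finite}

Fix $n\geq1$. The cells of the uniform grid of mesh $1/n$ will be called \emph{squares}, and its vertices \emph{corners}. The \emph{pattern} of an automorphism $\varphi$ is the set of pairs of squares
\[
P(\varphi)=\{(S,T)\mid \varphi(S)\cap T\neq\emptyset\}.
\]
This section proves the following:

\begin{Theorem}\label{thm:list}
From $n$ one can compute a finite list $L_n$ of patterns of automorphisms such that the pattern of every automorphism contains a member of $L_n$.
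\end{Theorem}

A \emph{refinement} is a grid which contains the uniform one. We need only its combinatorial type, that is, the number of lines it has between any two consecutive lines of the uniform grid.

\begin{Definition}\label{def:overlay}
An \emph{overlay} is a finite abstract graph $M$, possibly with parallel edges, given as a union $M=\tilde G\cup\tilde H$ of subdivisions of two refinements $G$ and $H$, such that:
\begin{enumerate}
\item The boundary cycles of $\tilde G$ and $\tilde H$ are the same oriented cycle $Z$.
\item Every corner of $\tilde G$ is a vertex of $\tilde H$, and every corner of $\tilde H$ is a vertex of $\tilde G$.
\item $M$ has an embedding in $D$ which maps $Z$ onto $\partial D$.
\end{enumerate}
Its \emph{pattern} $P(M)$ consists of the pairs of squares $(S,T)$ for which the subdivision of $G\cap S$ in $\tilde G$ and the subdivision of $H\cap T$ in $\tilde H$ share a vertex.
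\end{Definition}

\begin{Lemma}\label{lem:sound}
The pattern of every overlay $M$ is the pattern of an automorphism.
\end{Lemma}
\begin{proof}
Embed $M$ as in condition~3, reflecting if necessary so that $Z$ runs anticlockwise. This gives drawings of $G$ and $H$, which extend by Lemma~\ref{lem:extend} to automorphisms $\alpha$ and $\beta$. Put $\varphi=\beta^{-1}\circ\alpha$. Then $(S,T)\in P(\varphi)$ means that $\alpha(S)$ meets $\beta(T)$, while $(S,T)\in P(M)$ means that $\alpha(G\cap S)$ meets $\beta(H\cap T)$. So $P(M)\subseteq P(\varphi)$.

Conversely, suppose that the discs $\alpha(S)$ and $\beta(T)$ meet. If their boundaries meet, then $(S,T)\in P(M)$, because $\partial S\subseteq G$ and $\partial T\subseteq H$. Otherwise they are nested by (J1), say $\alpha(S)\subseteq\beta(T)$; the other case is symmetric. Let $v$ be a corner of $S$. By condition~2, the point $\alpha(v)$ lies in $\beta(H)\cap\beta(T)=\beta(H\cap T)$. So again $(S,T)\in P(M)$.
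\end{proof}

\begin{Lemma}\label{lem:complete}
Let $m=3(n+1)^2(n+2)^2$. For every automorphism $\varphi$ there is an overlay $M$ with at most $m2^m$ vertices and $P(M)\subseteq P(\varphi)$.
\end{Lemma}
\begin{proof}
Form $G$ by adding to the uniform grid the horizontal and vertical lines through $\varphi^{-1}(v)$ for every corner $v$. Form $H$ in the same way from the points $\varphi(v)$. Each grid has at most $\ell=(n+1)(n+2)$ lines in either direction, hence at most $\ell^2$ vertices and $2\ell^2$ edges. Note that $m=3\ell^2$.

Apply Lemma~\ref{lem:redraw} to $g=\varphi|_G$. Let $M$ be the plane graph $g'(G)\cup H$, with $\tilde G=g'(G)$ and $\tilde H=H$. Its vertices are the images of the vertices of $G$, the vertices of $H$, and the points of $(g'(G)\cap H)\setminus\partial D$. By (c) there are at most $2\ell^2+2\ell^2(2^m-1)\leq m2^m$ of them.

Conditions 1 and 3 hold by construction. For every corner $v$, property (a) gives $g'(v)=\varphi(v)\in H$ and $v=g'(\varphi^{-1}(v))\in g'(G)$, which is condition~2.

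Finally, let $(S,T)\in P(M)$. Then $g'(f)$ meets $e$ for some edges $f\subseteq S$ of $G$ and $e\subseteq T$ of $H$. By (b), $\varphi(f)$ meets $e$ as well, so $(S,T)\in P(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $L_n$ consist of the patterns of all overlays with at most $m2^m$ vertices. By Lemmas~\ref{lem:sound} and~\ref{lem:complete} it has the required properties. It remains to compute it.

The vertices of an overlay have degree at most $8$, so there are finitely many candidates up to isomorphism, and we can list them. Conditions 1 and 2, and the pattern, are read off by inspection.

Condition~3 holds if and only if $M$ remains planar when a new vertex is joined to all vertices of $Z$. Necessity is clear. For sufficiency, embed the enlarged graph in the sphere. An inner line of $\tilde G$ or $\tilde H$ is a path which meets $Z$ only in its two ends. These ends are not neighbours on $Z$, so the path cannot run through one of the triangles at the new vertex. Thus all of $M$ lies in the disc on the other side of $Z$. Hence condition~3 is decidable too.
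\end{proof}

\section{Computability of the Fr\'echet distance}\label{sec:main}

We can now prove Theorem~\ref{thm:main}, in the following precise form.

\begin{Theorem}
If $X$ is a computable metric space, then the map
\[
\dF\colon C(D,X)\times C(D,X)\to\R
\]
defined by \eqref{eq:frechet} is computable.
\end{Theorem}
\begin{proof}
Since $\Aut'(D)$ is a group, $\dF(A,B)$ is the infimum over $\varphi\in\Aut'(D)$ of
\[
F(\varphi)=\max_{x\in D}d\bigl(A(x),B(\varphi(x))\bigr).
\]
Given a rational $\varepsilon>0$, use the moduli of continuity to find $n$ such that the image of every square under $A$ and under $B$ has diameter at most $\varepsilon$. Write $c_S$ for the centre of a square $S$, and for a pattern $P$ put
\[
w(P)=\max_{(S,T)\in P}d\bigl(A(c_S),B(c_T)\bigr).
\]
The products $S\times T$ with $(S,T)\in P(\varphi)$ cover the graph of $\varphi$, and each of them meets it. So the triangle inequality gives $|F(\varphi)-w(P(\varphi))|\leq2\varepsilon$.

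As $w$ is monotone under inclusion, Theorem~\ref{thm:list} shows that the infimum of $w(P(\varphi))$ over all $\varphi$ equals the minimum of $w$ over $L_n$. Therefore
\[
\Bigl|\,\dF(A,B)-\min_{P\in L_n}\ \max_{(S,T)\in P}d\bigl(A(c_S),B(c_T)\bigr)\Bigr|\leq2\varepsilon .
\]
Computing the finitely many distances on the left to within $\varepsilon$ yields $\dF(A,B)$ to within $3\varepsilon$.
\end{proof}

The list $L_n$ does not depend on $A$, $B$ or $X$. There are $2^{O(K\log K)}$ candidate overlays on at most $K=m2^m$ vertices, and $m=O(n^4)$, so $L_n$ can be produced in time $2^{2^{O(n^4)}}$. Once $n$ is known, the surfaces enter only through the $n^4$ numbers $d(A(c_S),B(c_T))$. To admit orientation-reversing reparametrisations as well, run the algorithm a second time with $B$ precomposed with a reflection of $D$, and take the smaller value.

\begin{thebibliography}{99}

\bibitem{AltBuchin}
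H.~Alt and M.~Buchin.
Can we compute the similarity between surfaces?
\emph{Discrete Comput. Geom.}, 43:78--99, 2010.

\bibitem{AltGodau}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Internat. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{ELM}
M.~Ebbens, J.~Lu, and A.~Munteanu.
Dimension reduction for curves: simplified and generalized.
arXiv:2607.03112, 2026.

\bibitem{FrechetCurve}
M.~Fr\'echet.
Sur quelques points du calcul fonctionnel.
\emph{Rend. Circ. Mat. Palermo}, 22, 1906.

\bibitem{FrechetSurface}
M.~Fr\'echet.
Sur la distance de deux surfaces.
\emph{Ann. Soc. Polon. Math.}, 3, 1924.

\bibitem{Godau}
M.~Godau.
\emph{On the complexity of measuring the similarity between geometric objects in higher dimensions}.
PhD thesis, Freie Universit\"at Berlin, 1999.

\bibitem{HT}
J.~Hopcroft and R.~Tarjan.
Efficient planarity testing.
\emph{J. ACM}, 21:549--568, 1974.

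\bibitem{Matousek}
J.~Matou\v{s}ek.
String graphs and separators.
arXiv:1311.5048, 2013.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{NX1}
A.~Nayyeri and H.~Xu.
On computing the Fr\'echet distance between surfaces.
In \emph{Proc. SoCG 2016}, LIPIcs 51, 55:1--55:15, 2016.

\bibitem{NX2}
A.~Nayyeri and H.~Xu.
On the decidability of the Fr\'echet distance between surfaces.
In \emph{Proc. SODA 2018}, 2018.

\bibitem{Neumann}
E.~Neumann.
On the computability of the Fr\'echet distance of surfaces in the bit-model of real computation.
arXiv:1711.02161, 2017.

\bibitem{PT}
J.~Pach and G.~T\'oth.
Recognizing string graphs is decidable.
\emph{Discrete Comput. Geom.}, 28:593--606, 2002.

\bibitem{PPPSZ}
C.~Park, J.-W. Park, S.~Park, D.~Seon, and M.~Ziegler.
Computable operations on compact subsets of metric spaces with applications to Fr\'echet distance and shape optimization.
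arXiv:1701.08402, 2017.

\bibitem{Pauly}
A.~Pauly.
On the topological aspects of the theory of represented spaces.
\emph{Computability}, 5:159--180, 2016.

\bibitem{SS}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Decidability of string graphs.
\emph{J. Comput. System Sci.}, 68:319--334, 2004.

\bibitem{Weihrauch}
K.~Weihrauch.
\emph{Computable Analysis}.
Springer, 2000.

\end{thebibliography}

\end{document}
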